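# Windings of planar fractional Brownian motion: Gaussian fluctuations and the crossover to Spitzer's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Nualart proved that the winding angle of a planar fractional Brownian motion with $H>1/2$ is $o(\log t)$, and left its fluctuations open. We prove that it equals an explicit multiple of a Brownian motion run at time $\log t$, up to an almost sure error $o((\log t)^\varepsilon)$. We also prove an estimate that is uniform as $H\downarrow1/2$. It shows that the Gaussian law is joined to Spitzer's Cauchy law through normal inverse Gaussian laws, in the window $(2H-1)\log t\asymp1$.

## 1. Introduction

Let $\beta$ be a complex fractional Brownian motion (fBm) started at $0$, with independent standard coordinates and Hurst index $H\in(\frac12,1)$. Put $\delta=2H-1$ and $B=z_0+\beta$, where $z_0\ne0$. Almost surely $B$ avoids $0$. Its winding angle $\theta$ and its clock $A$ are defined by
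$$\int_0^t\frac{dB_s}{B_s}=\log\Big|\frac{B_t}{z_0}\Big|+i\theta_t,\qquad A_t=\int_0^t\frac{ds}{|B_s|^{1/H}}.$$

### Previous results

* Baudoin and Nualart [BN, Proposition 16] proved that, almost surely,
$$\int_0^t\frac{dB_s}{B_s}=H\log t+o(\log t),\qquad A_t=m_H\log t+o(\log t),\tag{1}$$
where $m_H=2^{-1/(2H)}\Gamma(1-\frac1{2H})$. Their central limit theorem (Proposition 22) concerns a substitute for $\theta$, in which the singular denominator $|B_s|^2$ is replaced by $s^{2H}$.
* For $H=\frac12$, Spitzer [S] proved that $2\theta_t/\log t$ converges in law to a standard Cauchy variable.
* Le Doussal, Etzioni and Horovitz [LEH] computed the winding variance of smooth isotropic Gaussian processes, and discussed fBm at a physical level of rigour. The expression for $\sigma_H^2$ below is their formula.
* Buckley and Feldheim [BF] proved variance asymptotics and a central limit theorem for windings of differentiable stationary Gaussian processes. Azaïs, Dalmao and León [ADL] allow one non-differentiable coordinate. When both coordinates are rough, as here, they treat an approximation of the winding number.

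This account is from memory. I know of no earlier proof of a limit law for $\theta_t$ when $H>\frac12$, nor of a distributional result in the joint limit $H\downarrow\frac12$, $t\to\infty$.

### New results

Put $r(u)=\cosh(Hu)-\frac12\big(2\sinh(|u|/2)\big)^{2H}$ and
$$\sigma_H^2=2\int_0^\infty\frac{r'(u)^2}{1-r(u)^2}\,du,\qquad 
\tilde\sigma_H^2=2m_H^2\int_0^\infty\Big[{}_2F_1\big(\tfrac1{2H},\tfrac1{2H};1;r(u)^2\big)-1\Big]du.$$

**Theorem 1.** Fix $H\in(\frac12,1)$, $z_0\neq0$ and $\varepsilon>0$. Then $0<\sigma_H,\tilde\sigma_H<\infty$, and the following hold as $t\to\infty$.

**(a)** On an extension of the probability space there is a standard real Brownian motion $\mathcal W$ such that
$$\int_0^t\frac{dB_s}{B_s}=H\log t+i\sigma_H\mathcal W_{\log t}+o\big((\log t)^\varepsilon\big)\quad\text{a.s.}$$

**(b)** The variable $\theta_t$ is centred and has moments of all orders. Moreover $E\theta_t^2=\sigma_H^2\log t+O(\sqrt{\log t})$ and, with $\Phi$ the standard normal distribution function,
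$$\sup_x\big|P(\theta_t\le x\sigma_H\sqrt{\log t})-\Phi(x)\big|=O\big((\log t)^{-1/2+\varepsilon}\big).$$

**(c)** Likewise, $A_t=m_H\log t+\tilde\sigma_H\widetilde{\mathcal W}_{\log t}+o((\log t)^\varepsilon)$ a.s. for a Brownian motion $\widetilde{\mathcal W}$. The normal approximation in (b) holds for $A_t-m_H\log t$, with $\tilde\sigma_H$ in place of $\sigma_H$.

Part (a) implies the functional central limit theorem, and also
$$\limsup_{t\to\infty}\frac{\pm\theta_t}{\sqrt{2\log t\,\log\log\log t}}=\sigma_H\quad\text{a.s.}$$

By Fatou's lemma, $\sigma_H\to\infty$ as $H\downarrow\frac12$. The second theorem describes what happens near this endpoint. We use the Mandelbrot–Van Ness representation
$$\kappa\beta_t=\sqrt{2H}\int_{\mathbb R}\big[(t-u)_+^{\delta/2}-(-u)_+^{\delta/2}\big]dW_u.\tag{2}$$
Here $W$ is a two-sided planar Brownian motion, and
$$\kappa^2=1+\int_0^\infty f(x)^2dx,\qquad f(x)=\sqrt{2H}\big[(1+x)^{\delta/2}-x^{\delta/2}\big].$$
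Let $\mathcal F_t$ be generated by the increments of $W$ before time $t$, and write $\bar t=\max(t,1)$. In law, a general starting point only multiplies time by $|z_0|^{-1/H}$, so we take $z_0=1$.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $z_0=1$, $\frac12<H\le\frac34$, $T\ge e$, $0\le t\le T$, $\lambda\in\mathbb R$ and $\rho\ge0$. Put
$$\Lambda=\sqrt{\lambda^2+2\rho},\qquad \mu=\sqrt{\delta^2+\Lambda^2}-\delta.$$
Then
$$E\,\Big|E\big[e^{i\lambda(\theta_T-\theta_t)-\rho(A_T-A_t)}\,\big|\,\mathcal F_t\big]-(\bar t/T)^{\mu/2}\Big|\le C\Lambda\sqrt{\log T}.$$

For independent real Brownian motions $w^1,w^2$ and $\nu\ge0$, set
$$\tau^\nu_u=\inf\{s:w^1_s+\nu s>u/2\},\qquad \Xi^\nu_u=w^2(\tau_u^\nu).$$
This pair is a Lévy process, with
$$Ee^{i\lambda\Xi^\nu_u-\rho\tau^\nu_u}=\exp\Big(-\frac u2\big(\sqrt{\nu^2+\lambda^2+2\rho}-\nu\big)\Big).\tag{3}$$
The process $\Xi^\nu$ is Cauchy for $\nu=0$ and normal inverse Gaussian for $\nu>0$.

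**Corollary 3.** Let $z_0=1$ and $L=\log T$. For $\frac12<H\le\frac34$ and $T\ge e$,
$$\sup_x\big|P(\theta_T\le x)-P(\Xi^\delta_L\le x)\big|\le C(\delta+1/L)^{1/4},\tag{4}$$
with $C$ absolute. If $H\downarrow\frac12$ and $T\to\infty$ together, the following limits hold in finite-dimensional distributions.

* If $\delta L\to\nu\in[0,\infty)$, then $(\theta_{T^u}/L,\ A_{T^u}/L^2)_{u>0}$ converges to $(\Xi^\nu_u,\tau^\nu_u)_{u>0}$.
* If $\delta L\to\infty$, then $(\sqrt{2\delta/L}\;\theta_{T^u})_{u>0}$ converges to standard Brownian motion.

Thus a true skew product appears in the critical window: the winding becomes an independent Brownian motion run with the clock of [BN].

**Conventions.** We identify $\mathbb C$ with $\mathbb R^2$, write $x\cdot y$ for the real scalar product, and put $x\wedge y=(ix)\cdot y$. The norm of $L^p(P)$ is $\|\cdot\|_p$. In Sections 2–4 constants may depend on the fixed parameters. In Sections 5–7 they are absolute.

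## 2. Moments and stability on one block

For a continuous path $Y:[1,e]\to\mathbb C\setminus\{0\}$, define
$$\mathcal G_t(Y)=\Big(\arg Y_t-\arg Y_1,\ \int_1^t|Y_s|^{-1/H}ds\Big),$$
using a continuous argument. Let $|\cdot|_\infty$ be the supremum norm on $[1,e]$.

**Lemma 4.** There is $\gamma>0$ such that, uniformly in $z\in\mathbb C$, the path $Y=z+\beta$ satisfies
$$P\big(\min_{[1,e]}|Y|\le h\big)\le Ch^\gamma\quad(h>0),\qquad \big\||\mathcal G(Y)|_\infty\big\|_p\le C_p\quad(p<\infty).$$

*Proof.* We use local nondeterminism, a method due to Berman and Pitt. By (2), given $\mathcal F_s$, the variable $Y_t$ is isotropic Gaussian with variance $\kappa^{-2}(t-s)^{2H}$ per coordinate. Hence, for $1\le t_1<\dots<t_j$,
$$P(|Y_{t_1}|\le h,\dots,|Y_{t_j}|\le h)\le C^jh^{2j}\prod_{l=2}^j(t_l-t_{l-1})^{-2H}.\tag{5}$$

Fix an integer $p\ge1$, and put $\alpha=\delta/(4p)$ and $h_n=2^{-n(H-\alpha)}$. Divide $[1,e]$ into $2^n$ equal intervals, said to be of level $n$. Let $O_n$ be the event that the oscillation of $Y$ on one of them exceeds $h_n$. The $(H-\alpha/2)$-Hölder seminorm of $\beta$ has all moments, so $P(O_n)\le C_q2^{-qn}$ for every $q$.

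Let $K_n$ count the level-$n$ intervals at whose left endpoint $|Y|\le2h_n$. By (5) and $\sum_l l^{-2H}<\infty$,
$$E\binom{K_n}{j}\le C\,2^nh_n^2\,2^{2n\alpha(j-1)}\le C2^{-n\delta/2},\qquad 1\le j\le p.$$
Therefore $K_n^*=K_n+2^n1_{O_n}$ satisfies
$$E(K_n^*)^p\le C2^{-n\delta/2}.\tag{6}$$
If $\min|Y|\le h_n$, then $K_n^*\ge1$. Taking $p=1$ gives the first assertion.

Call an interval *bad* if the oscillation of $Y$ on it is at least the value of $|Y|$ at its left endpoint. At most $K_n^*$ level-$n$ intervals are bad, and almost surely none is bad for large $n$. On an interval that is not bad, the path stays in an open half-plane whose boundary contains $0$, so its argument varies by at most $\pi$.

Starting from $[1,e]$, bisect bad intervals until none remains. The resulting partition has at most $1+\sum_nK_n^*$ members. So the first component of $\mathcal G(Y)$ is bounded by $\pi(1+\sum_nK_n^*)$.

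The second component is at most
$$e-1+\sum_{n\ge0}2^{n+1}\,\mathrm{Leb}\{t\in[1,e]:|Y_t|\le2^{-nH}\}\le C\Big(1+\sum_nK_n^*\Big).$$
Now apply (6) and Minkowski's inequality. ∎

**Lemma 5.** Let $Y=z+\beta$ and $Y^*=z^*+\beta^*$, where $\beta^*$ is a copy of $\beta$, coupled with it in any way. For every $p<\infty$ there is $\gamma_p>0$ such that
$$\big\||Y-Y^*|_\infty\big\|_2\le h\quad\Longrightarrow\quad\big\||\mathcal G(Y)-\mathcal G(Y^*)|_\infty\big\|_p\le C_ph^{\gamma_p}.$$

*Proof.* By Lemma 4 we may assume that $h$ is small. Outside an event of probability at most $h+Ch^{\gamma/8}$, we have $|Y-Y^*|_\infty\le h^{1/2}$ and $\min|Y|\ge h^{1/8}$. Then $|Y^*/Y-1|\le h^{3/8}\le\frac12$ throughout $[1,e]$. So the windings differ by at most $Ch^{3/8}$, and the clocks by at most $Ch^{3/8-1/(8H)}\le Ch^{1/8}$. On the exceptional event, use Cauchy–Schwarz and Lemma 4 with exponent $2p$. ∎

## 3. The variances

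The process $X_u=e^{-Hu}\beta_{e^u}$ is stationary, and each coordinate has covariance $r$. We have $0<r<1$ on $(0,\infty)$. As $u\downarrow0$,
$$1-r\sim\tfrac12u^{2H},\qquad r'=O(u^{2H-1}),\qquad r''=O(u^{2H-2}).$$
At infinity, $r,r',r''$ are $O(e^{-(1-H)u})$. In particular $r'$ is locally absolutely continuous on $\mathbb R$, and $0<\sigma_H<\infty$. Define the centred variables
$$S_n=\int_0^n\frac{X_u\wedge dX_u}{|X_u|^2},\qquad \tilde S_n=\int_0^n\big(|X_u|^{-1/H}-m_H\big)du.$$
The first is a Young integral, equal to the winding of $\beta$ on $[1,e^n]$.

**Lemma 6.** $ES_n^2=n\sigma_H^2+O(1)$ and $E\tilde S_n^2=n\tilde\sigma_H^2+O(1)$, with $0<\tilde\sigma_H<\infty$.

*Proof.* First suppose that $X$ is a *smooth* centred stationary Gaussian process with i.i.d. coordinates of covariance $r$. For $\alpha,\alpha'\ge0$ we claim that
$$E\Big[e^{-(\alpha|X_0|^2+\alpha'|X_u|^2)/2}(X_0\wedge\dot X_0)(X_u\wedge\dot X_u)\Big]=\frac{2(r'^2-rr'')(u)}{D^2},\tag{7}$$
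where $D=(1+\alpha r(0))(1+\alpha'r(0))-\alpha\alpha'r(u)^2\ge1$.

The exponential weight has mean $1/D$. Under the tilted probability the two coordinates remain i.i.d. Gaussian; call one of them $x$. The product of the wedges has mean twice the determinant of the cross-covariance matrix of $(x_0,\dot x_0)$ and $(x_u,\dot x_u)$. Before tilting, this determinant is $r'^2-rr''$.

Tilting by $e^{-\alpha x_0^2/2}$ divides the first row by $1+\alpha\operatorname{Var}x_0$ and adds a multiple of that row to the second. The second tilt acts in the same way on the columns. The product of the two divisors is $D$. This proves (7).

Put
$$S_n^a=\int_0^n\frac{1-e^{-a|X_u|^2/2}}{|X_u|^2}\,X_u\wedge dX_u.$$
Integrating (7) gives
$$E[S_n^aS_n^{a'}]=\int_0^n(n-u)(r'^2-rr'')(u)\int_0^a\!\!\int_0^{a'}D^{-2}\,d\alpha'\,d\alpha\,du.\tag{8}$$

Now apply (8) to mollifications of our process $X$. They converge to $X$ in a Hölder norm of order greater than $\frac12$ on $[0,n]$, in every $L^p$. The vector field defining $S^a_n$ is smooth with bounded derivatives, so Young's inequality gives $L^2$ convergence of the integrals. The mollified covariances converge locally in $C^1$, and their second derivatives converge in $L^1_{\rm loc}$. Hence (8) holds for $X$ itself.

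Since $r(0)=1$, direct integration gives
$$\int_0^\infty\!\!\int_0^\infty D^{-2}\,d\alpha'\,d\alpha=\int_0^\infty\frac{d\alpha}{(1+\alpha)(1+\alpha(1-r^2))}=-\frac{\log(1-r^2)}{r^2}.$$
The function $(\log r)''\log(1-r^2)$ is $O(u^{2H-2}|\log u|)$ at $0$ and decays exponentially at infinity. By dominated convergence, (8) has a finite limit as $a,a'\to\infty$. Thus $S_n^a$ is Cauchy in $L^2$. It converges a.s. to $S_n$, because $X$ avoids $0$. Therefore
$$ES_n^2=\int_0^n(n-u)(\log r)''\log(1-r^2)\,du.$$
Integration by parts, with vanishing boundary terms, gives $\int_0^\infty(\log r)''\log(1-r^2)\,du=\sigma_H^2$. This proves the first assertion.

For the second, put $q=1/(2H)$. The classical moment formula for the bivariate Rayleigh law reads
$$E\big[|X_0|^{-2q}|X_u|^{-2q}\big]=m_H^2\,{}_2F_1(q,q;1;r(u)^2),\qquad u\ne0.$$
The function ${}_2F_1(q,q;1;r^2)-1$ is positive and decays exponentially at infinity. At $0$ it is $O((1-r^2)^{1-2q})=O(u^{2H-2})$. Integrating the covariance completes the proof. ∎

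## 4. Proof of Theorem 1

We use the following special cases of two published theorems. Let $(\epsilon_j)_{j\in\mathbb Z}$ be i.i.d., and let $\xi_j=G(\epsilon_j,\epsilon_{j-1},\dots)$ be real and centred, with all moments finite. Let $\xi_0^{(j)}$ be $\xi_0$ with $\epsilon_{-j}$ replaced by an independent copy. Assume that $\|\xi_0-\xi_0^{(j)}\|_p$ decays exponentially in $j$ for every $p$. Put $\Sigma_n=\xi_0+\dots+\xi_{n-1}$, and assume that $E\Sigma_n^2=n\sigma^2+O(1)$ with $\sigma>0$. Then:

* **Berkes–Liu–Wu** [BLW, Theorem 2.1 and Corollary 2.1]. For each $p>2$, on an extended space, $\Sigma_n=\sigma\mathcal W_n+o(n^{1/p})$ a.s. for a Brownian motion $\mathcal W$.
* **Jirak** [J, Theorem 2.2]. $\sup_x|P(\Sigma_n\le x\sigma\sqrt n)-\Phi(x)|=O(n^{-1/2})$.

Our innovations will be path-valued. They can be coded as real variables by a Borel isomorphism.

**Step 1: weak dependence.** Put $Y^j_t=e^{-jH}\beta_{e^jt}$ for $t\in[1,e]$ and $j\in\mathbb Z$. Then
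$$(S_n,\tilde S_n)=\sum_{j=0}^{n-1}\big(\mathcal G_e(Y^j)-(0,m_H)\big).$$
We use the Volterra representation [N, Chapter 5]:
$$\beta_t=\int_0^tK(t,u)\,dW^\circ_u,\qquad K(t,u)=c_Hu^{1/2-H}\int_u^t(v-u)^{H-3/2}v^{H-1/2}dv,$$
where $W^\circ$ is a planar Brownian motion. The paths
$$\epsilon_j=\big(e^{-j/2}(W^\circ_{e^ju}-W^\circ_{e^j})\big)_{1\le u\le e}$$
are i.i.d. Since $K$ is homogeneous of degree $H-\frac12$, the path $Y^j$ is a fixed measurable function of $(\epsilon_j,\epsilon_{j-1},\dots)$.

For $t\in[1,e]$ and $u\le1/e$ we have $|K|+|\partial_tK|\le Cu^{1/2-H}$. Let $U$ be the change in $Y^0$ when $\epsilon_{-j}$ is resampled, where $j\ge2$. From $|U|_\infty\le|U_1|+\int_1^e|\dot U_t|dt$ we get
$$\big\||U|_\infty\big\|_2\le C\Big(\int_{e^{-j}}^{e^{1-j}}u^{1-2H}du\Big)^{1/2}\le Ce^{-(1-H)j}.$$
By Lemmas 4, 5 and 6, both cited theorems apply to $S_n$ and to $\tilde S_n$.

**Step 2: the starting point and intermediate times.** The $j$-th rescaled block of $B$ is $z_j+Y^j$, where $z_j=e^{-jH}z_0$. Put
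$$w_j=|\mathcal G(z_j+Y^j)|_\infty,\qquad d_j=|\mathcal G(z_j+Y^j)-\mathcal G(Y^j)|_\infty.$$
Lemmas 4 and 5 give $\sup_j\|w_j\|_p<\infty$ and $\sum_{j\ge0}\|d_j\|_p<\infty$.

For large negative $j$, we have $w_j\le C|z_j|^{-1/2}$ outside the event $\{|Y^j|_\infty>|z_j|^{1/2}\}$, which has probability at most $C/|z_j|$. By Cauchy–Schwarz, $\sum_{j<0}\|w_j\|_p<\infty$.

Thus $R=m_H+\sum_{j<0}w_j+\sum_{j\ge0}d_j$ has all moments. With $n=\lfloor\log t\rfloor\geq 0$,
$$\max\big(|\theta_t-S_n|,\ |A_t-m_H\log t-\tilde S_n|\big)\le R+w_n.\tag{9}$$

**Step 3: conclusion.** By Markov's inequality and Borel–Cantelli, $R+w_n=o(n^\varepsilon)$ a.s. With (9) and [BLW], this proves the strong approximations of $\theta$ and $A$. Replacing $\mathcal W_n$ by $\mathcal W_{\log t}$ costs only $O(\sqrt{\log n})$ a.s.

By Lemma 4, Gaussian tails and Borel–Cantelli, almost surely $n^{-2/\gamma}\le|z_n+Y^n|\le n$ on $[1,e]$ for all large $n$. Hence $\log|B_t|=H\log t+O(\log\log t)$, which completes (a).

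Reflection in the line $\mathbb Rz_0$ shows that $\theta_t$ is symmetric. The moment and variance assertions follow from (9) and Lemmas 4 and 6. Finally, $P(R+w_n>n^\varepsilon)=O(n^{-1/2})$. So (9) transfers Jirak's bound to $\theta_t$ and $A_t-m_H\log t$, with an extra error $O(n^{\varepsilon-1/2})$. ∎

## 5. An exact martingale decomposition

From now on $z_0=1$, $0<\delta\le\frac12$, $T\ge e$ and $L=\log T$.

Although $B$ is not a semimartingale, its predictions are. This observation underlies, for example, the work of Viens and Zhang [VZ]. We combine it with Gordin's idea [G] of correcting an additive functional by its predicted future.

For $t,s\geq 0$ let $\widehat B_t(s)=E[B_{t+s}\mid\mathcal F_t]$. By (2),
$$\kappa\widehat B_t(s)=\kappa+\sqrt{2H}\int_{-\infty}^t\big[(t+s-u)^{\delta/2}-(-u)_+^{\delta/2}\big]dW_u.\tag{10}$$
By Kolmogorov's criterion, this Gaussian field has a version that is continuous on $[0,\infty)^2$ and smooth in $s>0$. Primes now denote $\partial_s$. Put
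$$y_t(s)=\kappa s^{-H}\widehat B_t(s),\qquad y^0_t(s)=\kappa s^{-H}B_t,\qquad k(s)=\sqrt{2H/s}.$$
Then
$$y=y^0+\eta,\qquad sy'=-Hy+\zeta,\tag{11}$$
where
$$\eta_t(s)=s^{-1/2}\!\int_{-\infty}^tf\Big(\frac{t-u}s\Big)dW_u,\qquad \zeta_t(s)=s^{-1/2}\!\int_{-\infty}^t\tilde f\Big(\frac{t-u}s\Big)dW_u,$$
and $\tilde f(x)=\sqrt{2H}\,\frac\delta2(1+x)^{\delta/2-1}$. From $f(x)=\sqrt{2H}\,\frac\delta2\int_x^{1+x}v^{\delta/2-1}dv$ we obtain
$$0\le\tilde f\le f\le C\delta\min(x^{-1/4},x^{-3/4}).$$
Consequently
$$\|\eta_t(s)\|_2+\|\zeta_t(s)\|_2\le C\delta,\qquad 1\le\kappa\le1+C\delta^2.\tag{12}$$
For fixed $s>0$, the stochastic Fubini theorem applied to (10) gives
$$dy_t(s)=k(s)\,dW_t+\big(y'+Hy/s\big)dt.\tag{13}$$
In the same way, $y'$ satisfies the $s$-derivative of this equation.

Define
$$g(y)=e^{-|y|^2/2},\qquad V(y)=(1-g(y))\frac{iy}{|y|^2}.$$
The field $V$ is smooth on $\mathbb R^2$ with bounded derivatives, and $|V(y)|\le C/(1+|y|)$. It satisfies
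$$V\cdot y=0,\qquad\operatorname{div}V=0,\qquad\operatorname{curl}V=g,\qquad\Delta V=-g\,iy.\tag{14}$$
With $y=y_t(s)$ in the integrands, put
$$Q_t=\frac12\int_0^Tg(y)\frac{ds}s,\qquad I_t=\int_0^TV(y)\cdot y'\,ds=\int_0^TV(y)\cdot\zeta\,\frac{ds}s,$$
$$a_t=\frac12\int_0^Tk\,g(y)\,y\,\frac{ds}s,\qquad b_t=-i\int_0^Tk\,g(y)\,y'\,ds,\qquad c_t=\frac12\int_0^Tg(y)\frac{ds}{s^2}.$$
The nonnegative process $Q_t$ will play the role of $\log(T^H/|B_t|)$. Finally, define the Itô integrals
$$M_t=\int_0^tb_u\cdot dW_u,\qquad J_t(s)=\int_0^tV(y_u(s))\cdot dy_u(s).$$

**Proposition 7.** These quantities are well defined, and for $0\le t\le T$,
$$dQ_t=-a_t\cdot dW_t+\Big(\frac{g(y_t(T))}{2T}-\delta c_t\Big)dt,\tag{15}$$
$$\theta_t=M_t+I_0-I_t+J_t(T)\quad\text{a.s.}\tag{16}$$

*Proof.* A superscript $\varepsilon$ will mean that the $s$-integral is restricted to $[\varepsilon,T]$. On this range all integrands have bounded second moments, so stochastic Fubini applies.

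By (13) and $\Delta g=(|y|^2-2)g$,
$$dg(y)=-kg(y)\,y\cdot dW+\Big(\partial_s[g(y)]-\frac{2H}sg(y)\Big)dt.$$
Integrating against $ds/(2s)$, and then by parts, gives
$$dQ^\varepsilon_t=-a^\varepsilon_t\cdot dW_t+\Big(\frac{g(y_t(T))}{2T}-\frac{g(y_t(\varepsilon))}{2\varepsilon}-\delta c_t^\varepsilon\Big)dt.\tag{17}$$

Next let $F=V(y)\cdot y'$. Since $\operatorname{curl}V=g$, the first variation of $F$ in a direction $\phi(s)$ is
$$\partial_s(V(y)\cdot\phi)+g(y)\,\phi\wedge y'.$$
For the drift $\phi=y'+Hy/s$ of (13), this equals $\partial_sF+\frac Hsg\,y\wedge y'$. The second-order term in Itô's formula is
$$\tfrac12k^2\Delta V\cdot y'+kk'\operatorname{div}V=-\tfrac Hs\,g\,y\wedge y'.$$
The two wedge terms cancel, leaving
$$dF=\partial_sF\,dt+\big(\partial_s[kV(y)]-ikg(y)y'\big)\cdot dW.$$
Since $V\cdot y=0$, we have $dJ_t(s)=F\,dt+kV(y)\cdot dW$. Integration over $s\in[\varepsilon,T]$ therefore gives
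$$I_t^\varepsilon-I_0^\varepsilon=J_t(T)-J_t(\varepsilon)+\int_0^tb^\varepsilon_u\cdot dW_u.\tag{18}$$

It remains to let $\varepsilon\downarrow0$. Let
$$\Omega_h=\{|\widehat B_t(s)|> h\text{ for all }0\le t\le T,\ 0\le s\le h\}.$$
Since $\widehat B$ is continuous and $\widehat B_t(0)=B_t\ne0$, we have $P(\Omega_h)\to1$ as $h\downarrow0$. On $\Omega_h$, for $s\le h$,
$$g(y_t(s))\le\exp(-h^2s^{-2H}/2),\qquad|V(y_t(s))|\le s^H/h.\tag{19}$$
The $L^2$ norm of $\zeta$ is bounded. Those of $y$ and $y'$ grow at most polynomially in $1/s$, uniformly in $t\le T$. It follows that, in probability:

* $Q^\varepsilon\to Q$ and $g(y_\cdot(\varepsilon))/\varepsilon\to0$ uniformly on $[0,T]$;
* $I^\varepsilon_t\to I_t$ for each $t$;
* $(a^\varepsilon,b^\varepsilon,c^\varepsilon)\to(a,b,c)$ in $L^2([0,T])$.

The stochastic integrals therefore converge too, and (17) gives (15).

Finally, the argument is locally harmonic, with gradient $iy/|y|^2$. Apply Itô's formula up to the first time at which $|\widehat B_u(\varepsilon)|\le h$. On $\Omega_h$, for $\varepsilon\le h$, it shows that the winding of $\widehat B_\cdot(\varepsilon)$ on $[0,t]$ equals
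$$J_t(\varepsilon)+\int_0^tg(y_u(\varepsilon))\frac{iy_u(\varepsilon)}{|y_u(\varepsilon)|^2}\cdot dy_u(\varepsilon).$$
By (19), the last integral tends to $0$ in probability on $\Omega_h$. The winding tends to $\theta_t$, because $\widehat B_\cdot(\varepsilon)\to B$ uniformly. Hence $J_t(\varepsilon)\to\theta_t$ in probability, and (18) gives (16). ∎

## 6. Estimates uniform in $H$

For $t>0$ let $N_t=t^{-H}\beta_t$, a standard planar Gaussian variable, and let $N_0=0$. For $0<q<2$,
$$E\big[(1+|N_t|)^{10}|B_t|^{-q}\big]\le\frac C{2-q}\,\bar t^{\,-Hq}.\tag{20}$$
For $t\ge1$, this follows from $B_t=t^H(N_t+t^{-H})$, because $(1+|x|)^{10}e^{-|x|^2/2}$ is bounded and integrable. For $0<t<1$, the event $|B_t|>\frac12$ contributes $O(1)$. On its complement $t^{-2H}\le4|N_t|^2$, so the weighted density of $B_t$ is uniformly bounded on the disc of radius $\frac12$. Integrating $|x|^{-q}$ over that disc gives (20).

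**Lemma 8.** For $0\le t\le T$,
$$E|\theta_t-M_t|\le C\sqrt L,\qquad E\big|Q_t-\tfrac12\log(T/\bar t)\big|\le C(1+\delta^2L).$$

*Proof.* We have $dJ_t(T)=k(T)V\cdot dW+T^{-1}V\cdot\zeta\,dt$, so $E|J_t(T)|\le C$. By (16), it remains to estimate $I_t$ and $Q_t$.

*The range $s\le\bar t$.* We have
$$(1+|y|)^{-1}\le\frac{1+|\eta|}{1+|y^0|}\le(1+|\eta|)|y^0|^{-1/4}.$$
Hölder's inequality and (20) with $q=1$ give $\|(1+|y|)^{-1}\|_2\le C(s/\bar t)^{H/4}$. So this range contributes $O(1)$ in $L^1$ to both $Q_t$ and $I_t$.

*The range $\bar t\le s\le T$.* Here
$$E(1-g(y))\le\tfrac12E|y|^2\le C\big((\bar t/s)^{2H}+\delta^2\big),$$
which proves the estimate for $Q_t$.

For $I_t$, put $U_s=(y_t(s),\zeta_t(s))\in\mathbb R^4$ and $\Psi(y,\zeta)=V(y)\cdot\zeta$. Complex conjugation preserves the law of $U_s$ and changes the sign of $\Psi$. Hence $E\Psi(U_s)=0$.

In the variable $x=t-u>0$, the Wiener kernel of $y_t(s)$ is
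$$\sqrt{2H}\,s^{-H}\big[(x+s)^{\delta/2}-(x-t)_+^{\delta/2}\big].$$
Since $t\le s$, it lies between $0$ and $Cs^{-1/2}(1+x/s)^{-3/4}$. So does the kernel of $\zeta_t(s)$. For $\bar t\le s_1\le s_2$, it follows that
$$|\operatorname{Cov}(U^j_{s_1},U^l_{s_2})|\le\frac C{\sqrt{s_1s_2}}\int_0^\infty(x/s_1)^{-3/4}(1+x/s_2)^{-3/4}dx\le C(s_1/s_2)^{1/4}.$$
The Gaussian interpolation formula for covariances, together with Cauchy–Schwarz, gives
$$|\operatorname{Cov}(\Psi(U_{s_1}),\Psi(U_{s_2}))|\le\sum_{j,l}|\operatorname{Cov}(U^j_{s_1},U^l_{s_2})|\,\|\partial_j\Psi(U_{s_1})\|_2\|\partial_l\Psi(U_{s_2})\|_2.$$
As $|\nabla\Psi|\le C(1+|\zeta|)$, the right side is at most $C(s_1/s_2)^{1/4}$. Therefore
$$E\Big(\int_{\bar t}^T\Psi(U_s)\frac{ds}s\Big)^2\le CL,$$
and $E|I_t|\le C\sqrt L$. ∎

Put $\ell=|B_t|^{1/H}$ and $v=B_t/|B_t|$. Let $\|\cdot\|_*$ denote the $L^2$ norm conditional on $B_t$.

**Lemma 9.** For $0<t\le T$,
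$$\|\sqrt\ell\,a_t-v\|_*+\|\sqrt\ell\,b_t-iv\|_*+\|\ell c_t-1\|_*\le C(1+|N_t|)^5\Big(\delta+\min\big(1,\sqrt{\ell/T}\big)\Big).$$

*Proof.* By (12) and Gaussian regression on $N_t$, the conditional $L^p$ norms of $\eta_t(s)$ and $\zeta_t(s)$ are at most $C_p\delta(1+|N_t|)$.

Put $\omega(s)=\min(1,(s/\ell)^2)$. Since $|y^0|=\kappa(\ell/s)^H$, we have $(1+|y^0|)^{-4}\le\omega(s)$.

Let $\psi(y)$ be either $g(y)$ or $g(y)y$. Then $|\psi|+|\nabla\psi|\le C(1+|y|)^{-4}$. Thus $|\psi(y^0)|\le C\omega(s)$, and the mean value theorem gives
$$|\psi(y)-\psi(y^0)|+g(y)|\zeta|\le C(|\eta|+|\zeta|)(1+|\eta|)^4\omega(s).$$
Consequently
$$\|\psi(y)-\psi(y^0)\|_*+\|g(y)\zeta\|_*\le C\delta(1+|N_t|)^5\omega(s).\tag{21}$$
The integral of $(\sqrt\ell\,s^{-3/2}+\ell s^{-2})\omega(s)$ over $(0,\infty)$ is an absolute constant. Its integral over $(T,\infty)$ is at most $C\min(1,\sqrt{\ell/T})$.

Within the stated error, we may therefore replace $y$ by $y^0$ and $T$ by $\infty$ in $\sqrt\ell\,a_t$ and $\ell c_t$. After the substitution $s\mapsto\ell s$, these become
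$$v\,\frac{\kappa\sqrt{2H}}2\int_0^\infty s^{-3/2-H}e^{-\kappa^2s^{-2H}/2}ds\qquad\text{and}\qquad\frac12\int_0^\infty s^{-2}e^{-\kappa^2s^{-2H}/2}ds.$$
Both scalar factors are smooth in $(H,\kappa)$ and equal $1$ at $(\frac12,1)$. By (12) they are $1+O(\delta)$. This proves the bounds for $a_t$ and $c_t$.

Finally, (11) gives
$$b_t=(1+\delta)\,ia_t-i\int_0^Tk\,g(y)\,\zeta\,\frac{ds}s,$$
and (21) controls the last integral. ∎

## 7. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* The definition of $\mu$ gives
$$\mu^2+2\delta\mu=\Lambda^2=\lambda^2+2\rho.\tag{22}$$
For $t\le u\le T$ put
$$Z_u=\exp\big(i\lambda(M_u-M_t)-\rho(A_u-A_t)-\mu Q_u\big).$$
Since $Q\ge0$, we have $|Z_u|\le1$. By (15) and Itô's formula,
$$dZ_u=Z_u\big[i\lambda\,(b_u\cdot dW_u)+\mu\,(a_u\cdot dW_u)\big]+Z_u\Big(\mathcal E_u-\frac{\mu\,g(y_u(T))}{2T}\Big)du,\tag{23}$$
where, with $\ell$ and $v$ evaluated at time $u$,
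$$\mathcal E_u=\mu\delta c_u-\frac\rho\ell+\frac{\mu^2|a_u|^2-\lambda^2|b_u|^2}2+i\lambda\mu\,(a_u\cdot b_u).$$

By (22), this expression vanishes if $(a_u,b_u,c_u)$ is replaced by $(v/\sqrt\ell,\ iv/\sqrt\ell,\ 1/\ell)$. Each of $\mu\delta$, $\mu^2$, $\lambda^2$ and $|\lambda|\mu$ is at most $\Lambda^2$. Lemma 9 therefore gives
$$E\big[|\mathcal E_u|\,\big|\,B_u\big]\le C\Lambda^2(1+|N_u|)^{10}\Big(\frac\delta\ell+\frac1{\sqrt{\ell T}}\Big).$$
Apply (20) with $q=1/H$ and with $q=1/(2H)$. In the first case $1/(2-q)=H/\delta$, and this divergence is cancelled by the factor $\delta$ from Lemma 9. We obtain
$$E|\mathcal E_u|\le\frac{C\Lambda^2}{\bar u},\qquad\text{hence}\qquad E\int_0^T|\mathcal E_u|\,du\le C\Lambda^2L.$$

The local martingale in (23) is dominated by the integrable variable $2+\mu/2+\int_0^T|\mathcal E_u|du$, so it is a martingale. Thus
$$E\big|E[Z_T\mid\mathcal F_t]-e^{-\mu Q_t}\big|\le C\Lambda^2L+\mu/2.$$
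By Lemma 8, replacing $Q_T$ by $0$ and $Q_t$ by $\frac12\log(T/\bar t)$ costs at most
$$C\mu(1+\delta^2L)\le C(\Lambda+\Lambda^2L).$$
By the same lemma, replacing $M_T-M_t$ by $\theta_T-\theta_t$ costs at most $C\Lambda\sqrt L$.

The total error is at most $C(\Lambda\sqrt L+\Lambda^2L)$. This proves the theorem when $\Lambda\sqrt L\le1$. Otherwise it is trivial, since its left side is at most $2$. ∎

*Proof of Corollary 3.* Take $t=0$ and $\rho=0$. By Theorem 2 and (3), the characteristic functions of $\theta_T$ and $\Xi^\delta_L$ differ by at most $C|\lambda|\sqrt L$.

Put $h=\delta+1/L$. Since $\mu\ge\frac13\min(|\lambda|,\lambda^2/\delta)$, Fourier inversion bounds the density of $\Xi^\delta_L$ by
$$C\big(1/L+\sqrt{\delta/L}\big)\le C\sqrt{h/L}.$$
Esseen's smoothing inequality with cutoff $U$ bounds the left side of (4) by $C(U\sqrt L+U^{-1}\sqrt{h/L})$. The choice $U=h^{1/4}/\sqrt L$ proves (4).

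For the limits, fix $0<u_1<\dots<u_n$. Apply Theorem 2 on the consecutive intervals with endpoints $0,T^{u_1},\dots,T^{u_n}$, conditioning successively from the last to the first. All factors have modulus at most $1$, so the errors add.

If $\delta L\to\nu<\infty$, use the parameters $(\lambda_j/L,\ \rho_j/L^2)$ on the $j$-th interval. The errors are $O(L^{-1/2})$, and
$$L\mu_j\to\sqrt{\nu^2+\lambda_j^2+2\rho_j}-\nu.$$
By (3), the joint Fourier–Laplace transform of the increments converges to that of the increments of $(\Xi^\nu,\tau^\nu)$.

If $\delta L\to\infty$, use the parameters $(\lambda_j\sqrt{2\delta/L},\ 0)$. The errors are $O(\sqrt\delta)$, and $L\mu_j\to\lambda_j^2$. The joint characteristic function of the increments tends to $\prod_je^{-\lambda_j^2(u_j-u_{j-1})/2}$, where $u_0=0$. ∎

## References

* [ADL] J.-M. Azaïs, F. Dalmao, J. R. León, *Winding number for stationary Gaussian processes using real variables*, arXiv preprint (2021).
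* [BN] F. Baudoin, D. Nualart, *Notes on the two-dimensional fractional Brownian motion*, Ann. Probab. 34 (2006).
* [BLW] I. Berkes, W. Liu, W. B. Wu, *Komlós–Major–Tusnády approximation under dependence*, Ann. Probab. 42 (2014).
* [BF] J. Buckley, N. Feldheim, *The winding of stationary Gaussian processes*, Probab. Theory Related Fields 172 (2018).
* [G] M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969).
* [J] M. Jirak, *Berry–Esseen theorems under weak dependence*, Ann. Probab. 44 (2016).
* [LEH] P. Le Doussal, Y. Etzioni, B. Horovitz, *Winding of planar Gaussian processes*, J. Stat. Mech. (2009).
* [N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer (2006).
* [S] F. Spitzer, *Some theorems concerning 2-dimensional Brownian motion*, Trans. Amer. Math. Soc. 87 (1958).
* [VZ] F. Viens, J. Zhang, *A martingale approach for fractional Brownian motions and related path dependent PDEs*, Ann. Appl. Probab. 29 (2019).
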